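\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=1.25in,top=1in,right=1.25in,bottom=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\MCG}{MCG}
\DeclareMathOperator{\SW}{SW}
\DeclareMathOperator{\rank}{rank}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fs}{\mathfrak s}
\newcommand{\HMr}{HM^{\mathrm{red}}}
\newcommand{\db}{\overline{\partial}}

\title{On boundary Dehn twists and monopoles on closed four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Konno, Lin, Mukherjee and Mu\~noz-Ech\'aniz proved that the boundary Dehn twist has infinite order on symplectic fillings with $b^+>0$ of Floer simple Seifert-fibered $3$-manifolds. We give a short proof of their theorem in its full generality. A trivialisation of a power of the twist yields a bundle of closed $4$-manifolds over $S^2$, and we reach a contradiction by computing one Chern number of its Seiberg--Witten moduli space in two ways. Floer homology is used only to verify two hypotheses, neither of which involves diffeomorphisms or families.
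\end{abstract}

\maketitle

\section{Introduction}\label{section:introduction}

This article gives a new proof of the main theorem of \cite{KLMME}, on the order of four-dimensional Dehn twists. All manifolds are smooth, connected and oriented.

Let $Y=S(N)$ be a \textit{Seifert-fibered} $3$-manifold, presented as the unit circle bundle of an orbifold line bundle $N$ over a closed oriented $2$-orbifold $C$. Let $M$ be a compact $4$-manifold with boundary $Y$, and let $\MCG(M)$ be the group of isotopy classes of diffeomorphisms of $M$ fixing a neighbourhood of $Y$. The \textit{boundary Dehn twist} $\tau_M\in\MCG(M)$ is supported in a collar $[0,1]\times Y$, where it is given by
\[
\tau_M(t,y)=(t,e^{i\theta(t)}\cdot y),\qquad \theta=0\text{ near }0,\quad \theta=2\pi\text{ near }1 .
\]
We write $\fs_c$ for the \textit{canonical spin-c structure} on $Y$, which comes from the complex structure on the complement of the zero section of $N$.

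\begin{definition}[\cite{KLMME}]\label{defi:simple}
The manifold $Y=S(N)$ is \textit{Floer simple} if:
\begin{enumerate}
\item $C$ has genus zero and $\deg N<0$, so that $Y$ is a rational homology $3$-sphere;
\item $\fs_c$ is self-conjugate, i.e.\ the canonical bundle $K_C$ pulls back to a trivial bundle on $Y$;
\item the reduced monopole Floer homology $\HMr(Y,\fs_c)$ is isomorphic to $\Z$.
\end{enumerate}
\end{definition}

\begin{thm}[Konno--Lin--Mukherjee--Mu\~noz-Ech\'aniz \cite{KLMME}]\label{thm:main}
Suppose that $Y$ is Floer simple, and that $\xi$ is a positive co-oriented contact structure on $Y$ with $\fs_\xi=\fs_c$. If $M$ is a weak symplectic filling of $(Y,\xi)$ and $b^+(M)>0$, then $\tau_M$ has infinite order in $\MCG(M)$.
\end{thm}

Non-triviality of $\tau_M$ for the Milnor fibers $M(2,3,7)$ and $M(2,3,11)$ was shown by Konno--Mallick--Taniguchi \cite{KMT}, and for further Milnor fibers by Miyazawa \cite{Miy}. Kang--Park--Taniguchi \cite{KPT} treat positive-definite fillings using homotopy coherent group actions. The sequel \cite{KLMME2} combines such actions with equivariant Seiberg--Witten--Floer theory to dispense with Floer simplicity. It assumes that $\xi$ is $S^1$-invariant, so it does not contain Theorem \ref{thm:main}. See \cite{Kon} for a survey.

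The proof in \cite{KLMME} computes the map which the twist induces on monopole Floer homology. It requires the Mrowka--Ozsv\'ath--Yu description \cite{MOY} of the flowlines on $\R\times Y$, the eigenspaces of the Dirac operator in an adiabatic limit, a Morse--Bott model of Floer homology, and a gluing theorem for families. The proof below uses none of these. In return it gives only Theorem \ref{thm:main}, and not the value of the Floer-theoretic map, on which other results of \cite{KLMME} depend.

\subsection{An obstruction from closed $4$-manifolds}

Assume condition (1) of Definition \ref{defi:simple} and fix a complex structure on $C$. The \textit{cap} $W$ is the minimal resolution of the disk bundle of $N^{-1}$. It is a complex surface with boundary $-Y$, its canonical spin-c structure $\fs_W$ restricts to $\fs_c$, and the circle action on $Y$ extends over it. Consider the condition
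\begin{equation}\label{eq:star}
K_C\cong N^{-m}\ \text{ for some } m>0,\qquad\text{and}\qquad H^0(C,N^{-l})=0\ \text{ for } 0<l<m. \tag{$*$}
\end{equation}
For a closed $4$-manifold $X$ with $b^+(X)\geq2$ we write $\SW(X,\fs)\in\Z$ for the Seiberg--Witten invariant, which we take to be zero unless the expected dimension is zero.

\begin{thm}\label{thm:closed}
Suppose that $C$ has genus zero, $\deg N<0$, and \eqref{eq:star} holds. Let $M$ be a compact $4$-manifold with boundary $Y=S(N)$ and $b^+(M)>0$. If $X=M\cup_YW$ has a spin-c structure $\fs$ with $\fs|_W\cong\fs_W$ and $\SW(X,\fs)\neq0$, then $\tau_M$ has infinite order in $\MCG(M)$.
\end{thm}

Theorem \ref{thm:main} follows once we check that its hypotheses imply those of Theorem \ref{thm:closed}. For this we quote N\'emethi's rank formula together with the isomorphism of Heegaard and monopole Floer homology, the existence of symplectic caps, Taubes' non-vanishing theorem, and the pairing formula of Kronheimer--Mrowka. They are stated as Theorems \ref{theorem:nemethi}, \ref{theorem:caps} and \ref{theorem:pairing}.

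\subsection{Outline and Comments}

The proof of Theorem \ref{thm:closed} goes as follows. If $\tau_M^k=1$, then a loop of diffeomorphisms of $X$ rotates $W$ exactly $k$ times, and this loop defines a bundle over $S^2$ with fiber $X$. Its Seiberg--Witten moduli space is a closed surface of degree $\pm\SW(X,\fs)$ over $S^2$. On $W$ a spinor has two components $(\alpha,\beta)$. Fix a point $p\in W$ on the zero section, and perturb the equations by a large multiple of the K\"ahler form of $W$. For a suitable metric we show:
\begin{itemize}
\item if the multiple is positive, then $\alpha(p)\neq0$ for every solution;
\item if it is negative, then the $(m-1)$st normal derivative of $\beta$ at $p$ is non-zero for every solution.
\end{itemize}
These two quantities are sections of line bundles which differ by the pullback of a bundle of degree $\pm km$ on $S^2$. The two moduli spaces are cobordant because $b^+(M)>0$. Hence $km\cdot\SW(X,\fs)=0$.

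\S\ref{section:cap} derives \eqref{eq:star} from Floer simplicity and describes the cap. \S\ref{section:monopoles} proves the two assertions above. \S\ref{section:proofs} contains the proofs of Theorems \ref{thm:closed} and \ref{thm:main}.

Several of the ideas have earlier sources. The cap and its circle action appear in \cite[\S2.3]{KLMME}, where they show that certain twists on elliptic surfaces are trivial. The integer $m$ also governs the original proof, as the rotation number of the circle action on a projectivised eigenspace. Bundles over $S^2$ were used for the twist on a punctured $K3$ surface in \cite{BK,KM20}. Du \cite{Du} closes up a boundary twist by rotating a neighbourhood of a $(-2)$-sphere, in order to study symplectic mapping classes. The decoupling of the equations on a K\"ahler surface is due to Witten \cite{Wit}, and was adapted to Seifert fibrations in \cite{MOY}. The curvature estimate in Step 1 of Proposition \ref{prop:key} is LeBrun's \cite{LeB}. Limits of monopoles along metrics which develop a cusp of finite volume were studied by Biquard \cite{Biq} and Rollin \cite{Rol}. The contact form in Lemma \ref{lemma:filling} is the one behind McDuff's examples \cite{McD}.

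\section{Seifert fibrations and the cap}\label{section:cap}

Throughout, $C$ has genus zero and $\deg N<0$.

\subsection{Floer simple manifolds}

We recall some facts on orbifold line bundles from \cite{FS} and \cite[\S2]{MOY}. Let $\alpha_i$ be the orders of the orbifold points of $C$. A line bundle $F$ on $C$ has Seifert data $(e;\beta_1,\dots,\beta_n)$ with $0\leq\beta_i<\alpha_i$, where $e=\deg|F|\leq\deg F$ is the degree of its desingularisation $|F|\to\mathbb P^1$. The holomorphic structure on $F$ is unique up to isomorphism, and $H^0(C,F)=H^0(\mathbb P^1,|F|)$. The bundles which pull back trivially to $Y$ are the powers of $N$. Finally, $K_C$ has Seifert data $(-2;\alpha_1-1,\dots,\alpha_n-1)$, so that
\begin{equation}\label{eq:duality}
\deg|F|+\deg|K_C\otimes F^{-1}|=-2 .
\end{equation}

If $N$ has Seifert data $(e;\beta_1,\dots,\beta_n)$, put
\[
\Delta(l)=1+\deg|N^{-l}|=1-le-\sum_i\Big\lceil\frac{l\beta_i}{\alpha_i}\Big\rceil,\qquad \sigma(j)=\sum_{0\leq l<j}\Delta(l).
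\]
Thus $\dim H^0(C,N^{-l})=\max\{\Delta(l),0\}$.

\begin{theorem}[{\cite[Corollary 3.7 and \S11]{Nem}, \cite{KLT}}]\label{theorem:nemethi}
If $C$ has at least three orbifold points, then
\[
\rank\HMr(Y,\fs_c)=\min_{j\geq0}\sigma(j)+\sum_{l\geq0}\max\{-\Delta(l),0\}.
\]
\end{theorem}

N\'emethi proves this for the reduced Heegaard Floer homology of $-Y$. The rank does not depend on the orientation, and \cite{KLT} identifies the two theories.

\begin{lemma}\label{lemma:star}
If $Y$ is Floer simple, then \eqref{eq:star} holds.
\end{lemma}

\begin{proof}
There are at least three orbifold points, since lens spaces have $\HMr=0$. By Definition \ref{defi:simple}(2), $K_C\cong N^{-m}$ for some $m\in\Z$. Then \eqref{eq:duality} gives $\Delta(m-l)=-\Delta(l)$. We have $\Delta(0)=1$, and $\Delta(l)\leq0$ for $l<0$. Hence $\Delta(m)=-1$, so $m\neq0$, and $\Delta(l)\geq0$ for $l>m$. If $m<0$, Theorem \ref{theorem:nemethi} gives rank zero. So $m>0$.

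Put
\[
q=\sum_{0<l<m}\dim H^0(C,N^{-l})=\sum_{0<l<m}\max\{-\Delta(l),0\}.
\]
The sum in Theorem \ref{theorem:nemethi} equals $q+1$. We have $\sigma(0)=0$, $\sigma(j)\geq1-q$ for $1\leq j\leq m$, and $\sigma(j)\geq\sigma(m+1)=0$ for $j>m$. The rank is therefore at least $q+1+\min\{0,1-q\}=\min\{q+1,2\}$. So $q=0$.
\end{proof}

\subsection{The cap}\label{subsection:cap}

The total space $V_0$ of $N^{-1}$ is a complex surface with isolated cyclic quotient singularities, lying on the zero section $C$. Let $V$ be its minimal resolution. The rotation of the fibers lifts to a holomorphic circle action on $V$.

Since $\deg N^{-1}>0$, we can choose a hermitian metric on $N^{-1}$ whose connection form $\eta$ satisfies $d\eta=-\omega_C$, where $\omega_C$ is the area form of a conformal orbifold metric $g_C$. Choose a smooth function $\phi>0$ on $(0,\infty)$ with $\phi(r)=r$ near $0$ and $\phi(r)=e^{-r}$ for $r\geq1$, and put $f(r)=1+\int_r^\infty\phi$. Define a radial coordinate $r$ on the fibers of $N^{-1}$ by $dr/\phi=d\log|v|$. Then
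\begin{equation}\label{eq:metric}
g=dr^2+\phi^2\eta^2+f\,g_C
\end{equation}
is an orbifold K\"ahler metric on $V_0$, with K\"ahler form
\[
\omega=\phi\,dr\wedge\eta+f\,\omega_C=-d(f\eta).
\]

By the usual procedure, $\omega$ can be altered near the singular points so that it extends to a K\"ahler form on $V$. (Take a closed $(1,1)$-form supported near the exceptional curves and positive on a smaller neighbourhood of them. Inside that neighbourhood, make the local potential of $\omega$ constant near the singular point, keeping it plurisubharmonic. Then add a small multiple of the first form.) After averaging, we have an $S^1$-invariant K\"ahler form on $V$. We still call it $\omega$, and its metric is \eqref{eq:metric} on $\{r\geq\frac12\}$.

We realise the cap as $W=\{r\leq1\}\subset V$. The biholomorphism $v\mapsto v^{-1}$ between the complements of the zero sections of $N$ and $N^{-1}$ identifies $\partial W$ with $-Y$, and $\fs_W|_{\partial W}$ with $\fs_c$. It carries the Seifert action to the inverse of the rotation.

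Choose a smooth non-increasing function $h\geq0$ on $[1,\infty)$ with $h=f$ near $1$ and $h=0$ on $[2,\infty)$. Define a closed $S^1$-invariant $(1,1)$-form on $V$ by
\[
\vartheta=\omega\ \text{ on } W,\qquad \vartheta=-d(h\eta)=-h'\,dr\wedge\eta+h\,\omega_C\ \text{ on }\{r\geq1\}.
\]
This form is semi-positive and is supported in $\{r\leq2\}$. Hence
\begin{equation}\label{eq:theta}
\int_V\vartheta^2>0,\qquad\text{and}\qquad\vartheta^+=w\,\omega\ \text{ for a function } w\geq0 .
\end{equation}
In particular $b^+(W)>0$.

\subsection{Holomorphic sections near the zero section}

Fix a point $p\in C$ which is not an orbifold point, and regard it as a point of $V$. Take holomorphic coordinates $(x,z)$ centred at $p$, with $x$ a coordinate on $C$ and $z$ linear on the fibers. Put $U=\{r<3\}\subset V$.

\begin{lemma}\label{lemma:sections}
Assume \eqref{eq:star}, and let $\mathcal L$ be a topologically trivial holomorphic line bundle on $U$.
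\begin{enumerate}
\item[(i)] A non-zero holomorphic section of $\mathcal L$ does not vanish at $p$.
\item[(ii)] Near $p$, a non-zero holomorphic section of $K_U\otimes\mathcal L^{-1}$ is the product of $z^{m-1}$ and a section which does not vanish at $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Quotient singularities are rational, so the exceptional curves have a neighbourhood with $H^1(\mathcal O)=0$. By the exponential sequence, $\mathcal L$ is holomorphically trivial there. So $\mathcal L$ descends to an ordinary line bundle on $\{r<3\}\subset V_0$. Its restriction to the rational curve $C$ has degree zero, and is therefore trivial.

A section as in (i) or (ii) lifts to the punctured orbifold charts of $V_0$, and extends over their origins by Hartogs' theorem. Let $j\geq0$ be its order of vanishing along $C$. The conormal bundle of $C$ is $N$. So the leading coefficient is a non-zero holomorphic section of $N^j$ in case (i), and of $K_C\otimes N^{j+1}\cong N^{j+1-m}$ in case (ii). Positive powers of $N$ have no sections, because $\deg N<0$. By \eqref{eq:star}, neither do the powers $N^{-l}$ with $0<l<m$. Hence $j=0$ in case (i) and $j=m-1$ in case (ii). In both cases the leading coefficient is a non-zero section of the trivial bundle on $C$, so it vanishes nowhere.
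\end{proof}

\section{Monopoles on a family of closed $4$-manifolds}\label{section:monopoles}

In this section $M$, $X$ and $\fs$ are as in Theorem \ref{thm:closed}, and we suppose that $\tau_M^k=1$ in $\MCG(M)$ for some integer $k$.

\subsection{The family}

The maps $(t,y)\mapsto(t,e^{iku\theta(t)}\cdot y)$, for $u\in[0,1]$, form a path of diffeomorphisms of $M$ from the identity to $\tau_M^k$. Follow it by an isotopy back to the identity which fixes a collar of the boundary. The result is a loop of diffeomorphisms of $M$ which acts on a small collar through a loop of degree $k$ in $S^1$. We extend it over $W$ by the circle action, and use it as the clutching function of a smooth bundle
\[
X\longrightarrow\mathcal X\longrightarrow S^2 .
\]
Each fiber $X_b$ contains a copy of $W$, identified with $W$ up to rotation. In particular $p$ defines a section of $\mathcal X$. We have $T_pW=T_pC\oplus\nu$, where $\nu$ is the fiber of $N^{-1}$ at $p$. The circle acts on these two lines with weights $0$ and $1$. So the lines $T_pC$ form a trivial bundle over $S^2$, and the lines $\nu$ form a bundle $\mathcal N$ with
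\begin{equation}\label{eq:degree}
\deg\mathcal N=\pm k .
\end{equation}
Since $S^2$ is simply-connected, cohomology classes, homology orientations and isomorphism classes of spin-c structures on $X$ determine the same objects on every $X_b$.

We now choose fiberwise metrics, depending on a parameter $T>4$. Insert a neck $[1,2T+1]\times\partial W$ between $W$ and $M$. Give it the metric \eqref{eq:metric} with $\phi=e^{-u_T}$ and $f=1+\phi$, where
\[
u_T(r)=\begin{cases} r&\text{for } 1\leq r\leq T,\\ T+u(r-T)&\text{for } T\leq r\leq T+2,\\ 2T+2-r&\text{for } T+2\leq r\leq2T+1,\end{cases}
\]
and $u\geq0$ is a fixed function on $[0,2]$ which makes $u_T$ smooth. Thus the circles shrink exponentially and then grow back. The metric is $S^1$-invariant, and near the far end of the neck it is independent of $T$ up to translation. We extend it over the bundle with fiber $M$, independently of $T$. The region $\{r\leq T\}$ of each fiber is K\"ahler, being isometric to the corresponding region of $V$.

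\begin{lemma}\label{lemma:geometry}
The volume of $X_b$ and the supremum of the absolute value of its scalar curvature $s$ are bounded independently of $T$ and $b$. The volume of $\{T-1\leq r\leq T\}$ tends to zero as $T\to\infty$.
\end{lemma}

\begin{proof}
Only the neck depends on $T$. There the volume form is $\phi f\,dr\wedge\eta\wedge\omega_C$, which gives both statements about volume. The scalar curvature of \eqref{eq:metric} is
\[
s=\frac{s_C-2f''}{f}+\frac{(f')^2-\phi^2}{2f^2}-\frac{2\phi''}{\phi}-\frac{2\phi'f'}{\phi f},
\]
where $s_C$ is that of $g_C$. This is uniformly bounded, because $\phi\leq1\leq f$ and $u_T'$, $u_T''$ are uniformly bounded.
\end{proof}

\subsection{The equations}

We use the conventions of \cite{Mor}. Let $\mu$ be a closed real $2$-form on $X_b$. For a connection $A$ on $\det S^+$ and a section $\psi$ of $S^+$, consider the equations
\begin{equation}\label{eq:SW}
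D_A\psi=0,\qquad\rho(F_A^++i\mu^+)=(\psi\psi^*)_0 .
\end{equation}
The real closed form $\mu-iF_A$ represents $[\mu]-2\pi c_1(\fs)$, and its self-dual part has squared norm $\frac18|\psi|^4$. So every solution satisfies
\begin{equation}\label{eq:L4}
\tfrac18\int_{X_b}|\psi|^4\ \geq\ \big([\mu]-2\pi c_1(\fs)\big)^2 .
\end{equation}

The form $\vartheta$ extends by zero to each $X_b$, and $[\vartheta]^2>0$ by \eqref{eq:theta}. Since $b^+(M)>0$, we have $b^+(X)\geq2$. So there is a class $\kappa\in H^2(X;\R)$ with $\kappa\cdot[\vartheta]=0$ and $\kappa^2=[\vartheta]^2$. Let $\kappa_b$ be its harmonic representative on $X_b$, and put
\[
\mu_t=R\,(\cos t\cdot\vartheta+\sin t\cdot\kappa_b),\qquad t\in[0,\pi].
\]
Then $([\mu_t]-2\pi c_1(\fs))^2=R^2[\vartheta]^2+O(R)$. By Lemma \ref{lemma:geometry} we can fix $R>0$, \textit{independently of $T$}, so that
\begin{equation}\label{eq:R}
\big([\mu_t]-2\pi c_1(\fs)\big)^2\ \geq\ 1+\tfrac18\int_{X_b}s^2\qquad\text{for all } t,\ b\text{ and }T .
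\end{equation}
By \eqref{eq:L4}, there are no reducible solutions for any $\mu_t$.

Over the K\"ahler region, $S^+=L\oplus(L\otimes\Lambda^{0,2})$, where $i\rho(\omega)$ acts on the two summands by $2$ and $-2$. The line bundle $L$ is topologically trivial, because $\fs|_W\cong\fs_W$. Write $\psi=(\alpha,\beta)$. The connection $A$ induces one on $L$, with $\db_A^{\,2}=\frac12F_A^{0,2}$. The perturbations $\mu_0=R\vartheta$ and $\mu_\pi=-R\vartheta$ have type $(1,1)$, so for them \eqref{eq:SW} implies \cite[Chapter 7]{Mor}
\begin{equation}\label{eq:kahler}
\db_A\alpha+\db_A^{\,*}\beta=0,\qquad F_A^{0,2}=\tfrac12\,\overline\alpha\beta\qquad\text{on }\{r\leq T\}.
\end{equation}

Let $\beta^{(m-1)}(p)$ be the component of $(\nabla_A^{m-1}\beta)(p)$ obtained by differentiating $m-1$ times in the direction $\partial/\partial\overline z$. The metric identifies $\overline\nu^{\,*}$ with $\nu$, and $\Lambda_p^{0,2}$ with $T_pC\otimes\nu$, equivariantly for the circle action. Hence
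\begin{equation}\label{eq:lines}
\alpha(p)\in L_p,\qquad\beta^{(m-1)}(p)\in L_p\otimes\Lambda_p^{0,2}\otimes(\overline\nu^{\,*})^{m-1}\cong L_p\otimes T_pC\otimes\nu^{m}.
\end{equation}

\subsection{Non-vanishing at the fixed point}

\begin{proposition}\label{prop:key}
If $T$ is sufficiently large, then for every $b\in S^2$:
\begin{enumerate}
\item[(i)] every solution of \eqref{eq:SW} on $X_b$ with $\mu=R\vartheta$ has $\alpha(p)\neq0$;
\item[(ii)] every solution of \eqref{eq:SW} on $X_b$ with $\mu=-R\vartheta$ has $\beta^{(m-1)}(p)\neq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Otherwise there are $T_n\to\infty$, points $b_n$, and solutions $(A_n,\psi_n)$ with $\mu=\pm R\vartheta$ for a fixed sign, each violating the corresponding assertion. We omit the index $n$ in the estimates.

\medskip
\textit{Step 1: Bounds.} By \eqref{eq:theta}, the Weitzenb\"ock formula gives
\begin{equation}\label{eq:weitz}
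\tfrac12d^*d|\psi|^2+|\nabla_A\psi|^2+\tfrac14s|\psi|^2+\tfrac14|\psi|^4=\pm Rw\,(|\alpha|^2-|\beta|^2).
\end{equation}
By the maximum principle, $|\psi|^2\leq\sup|s|+4R\sup w$. So $\psi$ and $F_A^+$ are uniformly bounded. Since the volume is bounded, so is
\[
\|F_A\|_{L^2}^2=2\|F_A^+\|_{L^2}^2-4\pi^2c_1(\fs)^2 .
\]
Now integrate \eqref{eq:weitz}, and use $s|\psi|^2\geq-\frac12s^2-\frac12|\psi|^4$ followed by \eqref{eq:L4} and \eqref{eq:R}. This gives
\begin{equation}\label{eq:sign}
\pm R\int w\,(|\alpha|^2-|\beta|^2)\ \geq\ \tfrac18\int|\psi|^4-\tfrac18\int s^2\ \geq\ 1 .
\end{equation}

\medskip
\textit{Step 2: Decoupling.} Applying $\db_A$ to the first equation in \eqref{eq:kahler}, and using the second, we obtain
\[
\db_A\db_A^{\,*}\beta+\tfrac14|\alpha|^2\beta=0\qquad\text{on }\{r\leq T\}.
\]
Let $\zeta$ be a cutoff function equal to $1$ on $\{r\leq T-1\}$ and supported in $\{r<T\}$, with $\zeta\geq0$ and $|d\zeta|\leq2$. Pair the last equation with $\zeta^2\beta$ and integrate by parts:
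\begin{align*}
\int\zeta^2\big(|\db_A^{\,*}\beta|^2+\tfrac14|\alpha|^2|\beta|^2\big)
&\leq2\int\zeta\,|\db_A^{\,*}\beta|\,|d\zeta|\,|\beta|\\
&\leq\tfrac12\int\zeta^2|\db_A^{\,*}\beta|^2+2\int|d\zeta|^2|\beta|^2 .
\end{align*}
The last integral tends to zero, by the pointwise bound on $\psi$ and Lemma \ref{lemma:geometry}. Therefore
\begin{equation}\label{eq:decouple}
\int_U\big(|\db_A^{\,*}\beta|^2+|\alpha|^2|\beta|^2\big)\longrightarrow0\qquad\text{as } n\to\infty .
\end{equation}

\medskip
\textit{Step 3: The limit.} On the compact manifold $\overline U=\{r\leq3\}$, the metric and the perturbation do not depend on $n$. This manifold retracts onto a tree of spheres, so it has $b_1=0$. Put $A_n$ in Coulomb gauge there, relative to a fixed connection and with the Neumann boundary condition. The $L^2$ bound on the curvature bounds the connection forms in $L^2_1\subset L^4$. Since $\psi_n$ is bounded, the Dirac equation bounds it in $L^4_{1,\mathrm{loc}}(U)$. The curvature equation then bounds the connection forms in $L^4_{2,\mathrm{loc}}(U)$, and so on. Hence a subsequence converges in $C^\infty_{\mathrm{loc}}(U)$ to a solution $(A,\alpha,\beta)$ of \eqref{eq:kahler}.

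By \eqref{eq:decouple}, the limit satisfies $\db_A^{\,*}\beta=0$ and $\overline\alpha\beta=0$. By \eqref{eq:kahler}, it also satisfies $F_A^{0,2}=0$ and $\db_A\alpha=0$. So $\db_A$ makes $L$ into a holomorphic line bundle $\mathcal L$ on $U$. Moreover $\alpha$ is a holomorphic section of $\mathcal L$, and $\overline\beta$ is a holomorphic section of $K_U\otimes\mathcal L^{-1}$.

The function $w\geq0$ has compact support in $U$, so \eqref{eq:sign} holds in the limit. If the sign is positive, then $\alpha\not\equiv0$, and Lemma \ref{lemma:sections}(i) gives $\alpha(p)\neq0$. If it is negative, then $\beta\not\equiv0$. By Lemma \ref{lemma:sections}(ii), near $p$ we have $\beta=\overline z^{\,m-1}\beta_0$ with $\beta_0(p)\neq0$, and so $\beta^{(m-1)}(p)=(m-1)!\,\beta_0(p)\neq0$. In either case the same quantity is non-zero for large $n$ in the subsequence. This contradicts the choice of $(A_n,\psi_n)$.
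\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:closed}}\label{section:proofs}

\subsection{The Chern number}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
Suppose that $\tau_M^k=1$, and fix $T$ as in Proposition \ref{prop:key}. Let $\mathcal M$ be the moduli space of solutions of \eqref{eq:SW} on $X_b$ with $\mu=\mu_t$, as $(b,t)$ ranges over $S^2\times[0,\pi]$. It is compact and contains no reducibles. An irreducible solution has no automorphisms, so the lines $L_p$ form a line bundle $\mathbb L\to\mathcal M$.

We do not need $\fs$ to extend over the total space $\mathcal X$. Locally on $S^2$ one can choose a family of spinor bundles in the class $\fs$, and any two choices are isomorphic, uniquely up to gauge transformations. So $\mathcal M$ and $\mathbb L$ are globally defined.

Add a small generic family of self-dual forms to the perturbation. By compactness, the absence of reducibles and the conclusions of Proposition \ref{prop:key} persist. The expected dimension of $\fs$ is zero, since $\SW(X,\fs)\neq0$. By the standard transversality and orientation results for families (see \cite{LL}), $\mathcal M$ is now a compact oriented $3$-manifold. Its boundary consists of the closed surfaces $\mathcal M_0$ and $\mathcal M_\pi$ lying over $t=0$ and $t=\pi$.

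Let $\Pi:\mathcal M_\pi\to S^2$ be the projection. Its fiber over a regular value $b$ is a regular moduli space for $(X_b,\fs)$, and $b^+(X)\geq2$. Hence $\deg\Pi=\pm\SW(X,\fs)$.

By Proposition \ref{prop:key} and \eqref{eq:lines}, $\alpha(p)$ is a nowhere vanishing section of $\mathbb L$ over $\mathcal M_0$, and $\beta^{(m-1)}(p)$ is a nowhere vanishing section of $\mathbb L\otimes\Pi^*\mathcal N^m$ over $\mathcal M_\pi$. Since the two surfaces are homologous in $\mathcal M$, we obtain from \eqref{eq:degree}
\[
0=\langle c_1(\mathbb L),[\mathcal M_0]\rangle=\langle c_1(\mathbb L),[\mathcal M_\pi]\rangle=-m\cdot\deg\mathcal N\cdot\deg\Pi=\pm km\cdot\SW(X,\fs).
\]
As $m>0$ and $\SW(X,\fs)\neq0$, it follows that $k=0$.
\end{proof}

\subsection{Symplectic fillings}

It remains to show that $\SW(M\cup_YW)\neq0$ in the situation of Theorem \ref{thm:main}. A compact symplectic $4$-manifold $(Z,\omega)$ is a \textit{weak filling} of the contact structure $\ker\lambda$ on $\partial Z$ if $\lambda\wedge d\lambda>0$ and $\lambda\wedge\omega>0$ on $\partial Z$. Its canonical spin-c structure then restricts to that of $\ker\lambda$. We use the following two standard results.

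\begin{theorem}[\cite{Eli,Etn,Tau}]\label{theorem:caps}
Let $(Z,\omega)$ be a weak filling of a contact rational homology $3$-sphere. Then $\omega$ can be deformed to a strong filling, which extends to a symplectic form on a closed manifold $Z\cup Z'$. A closed symplectic $4$-manifold with $b^+\geq2$ has $\SW=\pm1$ in its canonical spin-c structure.
\end{theorem}

Here $b^+(Z')>0$. Indeed, if $\omega=d\lambda$ on $\partial Z$ with $\lambda$ a positive contact form, then the class of $(\omega,\lambda)$ in $H^2(Z',\partial Z';\R)$ has square $\int_{Z'}\omega^2+\int_{\partial Z}\lambda\wedge d\lambda>0$.

\begin{theorem}[{\cite[\S\S3.5--3.6]{KM}}]\label{theorem:pairing}
Let $Y$ be a rational homology $3$-sphere with a spin-c structure $\mathfrak t$. A compact spin-c $4$-manifold $Z$ with boundary $(\pm Y,\mathfrak t)$ and $b^+(Z)>0$ has a relative invariant $\varphi(Z)\in\HMr(\pm Y,\mathfrak t)$, defined up to sign. There is a bilinear pairing $\HMr(Y,\mathfrak t)\times\HMr(-Y,\mathfrak t)\to\Z$ such that, for two such manifolds with $\partial Z_1=Y$ and $\partial Z_2=-Y$,
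\[
\SW(Z_1\cup_YZ_2)=\pm\langle\varphi(Z_1),\varphi(Z_2)\rangle .
\]
\end{theorem}

Since $H^1(Y;\Z)=0$, the spin-c structures on $Z_1$ and $Z_2$ determine a unique one on the union, and this is the one meant on the left.

The next lemma allows us to treat $M$ and $W$ symmetrically.

\begin{lemma}\label{lemma:filling}
If $K_C\cong N^{-m}$ with $m>0$, then $(W,\omega)$ is a weak filling of a contact structure on $\partial W=-Y$.
\end{lemma}

\begin{proof}
Pull back the tautological holomorphic $1$-form on the total space of $K_C$ by the map $N^{-1}\to N^{-m}\cong K_C$, $v\mapsto v^m$. In suitable local coordinates the result is $\Theta=z^m\,dx$. Put $\lambda=\operatorname{Re}\Theta$. Away from the zero section, $d\Theta$ is a nowhere vanishing holomorphic $2$-form, so $(d\lambda)^2=\frac12\,d\Theta\wedge d\overline\Theta>0$. The radial vector field $E$ on the fibers satisfies $\iota_Ed\lambda=m\lambda$, and it points out of $W$. Hence
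\[
\lambda\wedge d\lambda=\tfrac1{2m}\,\iota_E(d\lambda)^2>0\qquad\text{on }\partial W.
\]
So $\lambda+\epsilon\eta$ is a positive contact form on $\partial W$ for small $\epsilon>0$. On $\partial W$ we have $\omega=f\omega_C$ and $\lambda\wedge\omega_C=0$. Therefore $(\lambda+\epsilon\eta)\wedge\omega=\epsilon f\,\eta\wedge\omega_C>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lemma:star}, condition \eqref{eq:star} holds. By hypothesis and by Lemma \ref{lemma:filling}, $M$ and $W$ are weak fillings with boundaries $Y$ and $-Y$. Both have $b^+>0$, and both canonical spin-c structures restrict to $\fs_c$. Theorem \ref{theorem:caps} gives closed symplectic manifolds $M\cup_YM'$ and $W'\cup_YW$ with $b^+(M')>0$ and $b^+(W')>0$. We give all four pieces their canonical spin-c structures.

Let $e$ generate $\HMr(Y,\fs_c)\cong\Z$, and write $\varphi(M)=a\,e$ and $\varphi(W')=a'e$. By Theorems \ref{theorem:caps} and \ref{theorem:pairing},
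\[
a\,\langle e,\varphi(M')\rangle=\pm1,\qquad a'\langle e,\varphi(W)\rangle=\pm1 .
\]
So the integers $a$ and $\langle e,\varphi(W)\rangle$ are both $\pm1$, and
\[
\SW(M\cup_YW)=\pm a\,\langle e,\varphi(W)\rangle=\pm1 .
\]
Theorem \ref{thm:closed} now shows that $\tau_M$ has infinite order.
\end{proof}

\begin{remark}
Suppose that \eqref{eq:star} is known directly, and that $M$ is a strong filling with $b^+(M)>0$ of the canonical contact structure $\ker\eta$. Then no Floer homology is needed at all. Since $\omega=d(-f\eta)$ near $\partial W$, the cap is also concave for this contact structure. So $M\cup_YW$ is symplectic, and Taubes' theorem gives the remaining hypothesis of Theorem \ref{thm:closed}.
\end{remark}

\end{document}
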